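# Asymptotic stability of harmonic maps on the hyperbolic plane under the Schrödinger maps evolution: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawrie, Lührmann, Oh and Shahshahani proved that strongly linearly stable equivariant harmonic maps from $\mathbb H^2$ into $\mathbb S^2$ or $\mathbb H^2$ are asymptotically stable under the Schrödinger maps evolution, for perturbations without symmetry. We give a short proof under the same hypotheses. In the Coulomb gauge, $\bar\partial u$ solves a homogeneous magnetic Schrödinger equation, and one fixed-time estimate shows that its nonlinear part is small in local smoothing spaces. The linear estimates are proved by separation of variables. The caloric gauge bound of the original theorem follows afterwards from parabolic regularity.

## 1. Introduction

Let $\mathcal N$ be $\mathbb S^2$ or $\mathbb H^2$, with Gauss curvature $\kappa=\pm1$ and complex structure $J$. A map $u:\mathbb R\times\mathbb H^2\to\mathcal N$ is a Schrödinger map if
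$$\partial_tu=J(u)\tau(u),\qquad \tau(u)=D^k\partial_ku,\tag{1.1}$$
where $D$ is the pull-back connection. The stationary solutions are the harmonic maps. Lawrie, Lührmann, Oh and Shahshahani [LLOS] showed that the equivariant ones are asymptotically stable under a spectral condition. Their proof runs the whole evolution through the harmonic map heat flow, and it rests on the local smoothing theory of a second long paper [LLOS1]. We prove the same theorem directly, using no result from either paper.

### 1.1. Main result

*Equivariant harmonic maps.* On the domain we use the disc coordinate $z=\tanh(r/2)e^{i\theta}$. On $\mathcal N$ we use the conformal coordinate in which the metric is $\rho(u)^2|du|^2$, with $\rho(u)=2/(1+\kappa|u|^2)$. By [LOS], the finite energy equivariant harmonic maps are
$$Q(z)=\lambda z,\qquad \lambda\ge0\quad(\lambda<1\text{ if }\kappa=-1).$$
With $\Omega=\partial_\theta$, the infinitesimal equivariant rotation of $u$ is $\mathcal D_\Omega u=\Omega u-iu$. Sobolev norms of maps and sections are defined through an isometric embedding of a neighborhood of $\overline{Q(\mathbb H^2)}$.

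**Definition 1.1.** Let $\mathcal H_Q$ be the linearization of $-\tau$ at $Q$. Then $Q$ is *strongly linearly stable* if $\mathcal H_Q\ge\frac14$ and $\|f\|_{H^1_{thr}}\lesssim\|(\mathcal H_Q-\frac14)f\|_{(H^1_{thr})^*}$ for smooth compactly supported sections $f$, where
$$\|f\|_{H^1_{thr}}=\|(D_r+\tfrac12)f\|_{L^2}+\|D_\theta f/\sinh r\|_{L^2}+\|\langle r\rangle^{-1}f\|_{L^2}.$$

*The caloric gauge and the dispersive norms.* Let $U(t,x,s)$ solve $\partial_sU=\tau(U)$ with $U|_{s=0}=u$. The caloric frame is parallel in $s$ and tends, as $s\to\infty$, to the Coulomb frame $\rho(Q)^{-1}(1,i)$ along $Q$. Let $\psi_s$ be the complex coordinate of $\partial_sU$ in this frame.

The local smoothing norm of [LLOS] is, up to equivalence,
$$\|f\|_{LE}^2=\int_0^{1/2}\ell^{-1/2}\|\ell\Delta e^{\ell\Delta}f\|_{LE_\ell}^2\frac{d\ell}\ell+\int_{1/8}^4\|\langle r\rangle^{-2}e^{\ell\Delta}f\|_{L^2_{t,x}}^2\frac{d\ell}\ell,$$
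$$\|f\|_{LE_\ell}=\sup_{\sqrt\ell\le R\le1}R^{-1/2}\|f\|_{L^2_{t,x}(r<R)}+\|\langle r\rangle^{-2}f\|_{L^2_{t,x}}.$$
A pair $(p,q)$ is *admissible* if it is $(\infty,2)$, or if $2<p,q<\infty$ and $\frac1p+\frac1q\ge\frac12$.

**Theorem 1.2** ([LLOS, Theorem 1.7]). *Let $Q$ be strongly linearly stable, let $0<\delta<\frac14$, and let $\tilde{\mathcal N}$ be a bounded neighborhood of $\overline{Q(\mathbb H^2)}$. There is $\epsilon_0>0$ with the following property. If $u_0-Q\in H^\infty$ and*
$$\epsilon:=\|u_0-Q\|_{H^{1+2\delta}}+\|\mathcal D_\Omega u_0\|_{H^{1+2\delta}}\le\epsilon_0,$$
*then (1.1) has a unique global solution with $u(0)=u_0$ and $u-Q\in C_tH^\infty$. Moreover:*

*(i) $u$ takes values in $\tilde{\mathcal N}$, and $\|u(t)-Q\|_{H^{1+2\delta}}+\|\mathcal D_\Omega u(t)\|_{H^{1+2\delta}}\lesssim\epsilon$ for all $t$.*

*(ii) $\|u(t)-Q\|_{L^\infty}\to0$ as $t\to\pm\infty$.*

*(iii) For every admissible $(p,q)$ and $k=0,1$,*
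$$\big\|\max(s^{-\delta},1)\,s^{1/2}\,\Omega^k\psi_s\big\|_{(L^2\cap L^\infty)(\frac{ds}s;\,LE\cap L^p_tL^q_x)}\lesssim_{p,q}\epsilon .$$

**Remark 1.3.** Part (iii) is the quantitative form of the assertion $\psi_s\in\mathcal S(\mathbb R)$ in [LLOS]. The Strichartz norm there is written as a supremum over admissible pairs. It has to be read pair by pair, since the literal supremum dominates $L^2_tL^2_x$ and is infinite for free waves. The later Theorem 5.4 of [LLOS] adds two complements: scattering of $\psi_s$ at fixed $s$, and time-uniform bounds for higher norms. We do not reprove these.

### 1.2. Main ideas for the proof of Theorem 1.2

*The unknown.* We work with one function, $\phi=\bar\partial u$ written in a Coulomb frame. It vanishes at $Q$ and solves
$$(i\partial_t-A_t)\phi=L_AL_A^*\phi,$$
where $L_A$ is the covariant Cauchy–Riemann operator. At $Q$ this operator is $L$, and $\mathcal H_Q=L^*L$. The partner $LL^*$ has an infinite-dimensional kernel, on which nothing disperses. However, $\phi$ is a small multiplicative perturbation of an element of the range of $L$. Its component in the kernel is therefore smooth and quadratically small.

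*The magnetic term.* With one angular derivative the problem is essentially one-dimensional. The perturbation $a$ of the connection obeys a pointwise bound $|a|\lesssim\epsilon w^2$, where $w$ is a local smoothing weight. Since $\operatorname{div}a=0$, the derivative in $\int a\cdot\nabla\phi\,\bar h$ can be placed on either $\phi$ or $h$. Interpolating between these two trivial bounds gives the required estimate, with no regularity of $a$ and no paradifferential decomposition.

*The linear theory.* Local smoothing for $\mathcal H_Q$ reduces to ordinary differential equations. High angular modes see a repulsive potential, and the finitely many others are handled by their Green's functions.

Parts (i) and (ii) need neither the heat flow nor Strichartz estimates. These enter only in (iii), after the solution has been constructed.

### 1.3. Related works

The use of the factorization $L^*L$, and of an angular derivative together with the radial Sobolev inequality, comes from [LLOS]. The closest later work is by Li [Li], who also uses the caloric gauge, which goes back to Tao [Ta]. Li treats non-equivariant harmonic maps for perturbations small in $H^{2+2\delta}$, so his results do not contain Theorem 1.2.

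For equivariant maps on $\mathbb R^2$, the unknown $\bar\partial u$ and the passage from $L^*L$ to $LL^*$ appear in [GKT, BT], following [CSU]. The Coulomb gauge equations are classical [NSU], and Guo [Gu] used angular regularity for Schrödinger maps on $\mathbb R^2$. Small magnetic potentials are treated by local smoothing in [GT]. Our multiplier is the spherical energy of [CV], applied mode by mode as in [DGS]. We deduce Strichartz estimates from smoothing by the method of [RS].

Besides standard elliptic, parabolic and ODE theory and real interpolation [BL], we quote the following results.

- Calderón–Zygmund operators and the maximal function are bounded on $L^2$ with $A_2$ weights [CF].
- If $H$ is self-adjoint and $\|\omega(H-\zeta)^{-1}\omega\|\le C$ for nonreal $\zeta$ with $\operatorname{Re}\zeta\in\mathcal J$, then $\|\omega e^{-itH}1_{\mathcal J}(H)f\|^2_{L^2_{t,x}}\lesssim C\|f\|_{L^2}^2$ [Ka].
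- $\|e^{it\Delta}f\|_{L^p_tL^q_x}\lesssim\|f\|_{L^2}$ for admissible $(p,q)$ [AP].
- A vector-valued integral operator bounded from $L^2_t$ to $L^p_t$, $p>2$, remains bounded when truncated to $t'<t$ [CK].

## 2. Geometric and analytic preliminaries

### 2.1. Notation and conventions

Put $\sigma=2\delta\in(0,\frac12)$ and $v=u-Q$. Reversing time if necessary, we assume $J=i$. Let
$$\partial=(1-|z|^2)\partial_z,\qquad\bar\partial=(1-|z|^2)\partial_{\bar z},\qquad\Gamma(u)=\partial_u\log\rho^2=\frac{-2\kappa\bar u}{1+\kappa|u|^2}.$$
Then $\bar\partial=E_1+iE_2$ for an orthonormal frame $(E_1,E_2)$, and we identify tensors with their components in this frame. We have $\bar\partial^*=-(\partial+\bar z)$, $\Delta=(\partial+\bar z)\bar\partial$ and $D=d+\Gamma(u)\,du$. Since $\bar\partial Q=0$, equation (1.1) reads
$$\partial_tv=i\big(\partial+\bar z+\Gamma(u)\partial u\big)\bar\partial v.\tag{2.1}$$
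The function $z$ is bounded with all its derivatives, and $\nabla Q\in H^\infty$.

For any norm $\mathcal E$ we write $\|f\|_{\mathcal E_\Omega}=\|f\|_{\mathcal E}+\|\Omega f\|_{\mathcal E}$. The linear operators built from $Q$ commute with $\Omega$ up to a constant shift; for example, $\Omega\bar\partial=\bar\partial(\Omega+i)$. Their estimates therefore hold with the subscript $\Omega$ as well.

We use freely the Sobolev product and Moser estimates, such as $H^\alpha\cdot H^\beta\subset H^\beta$ for $\alpha>1$ and $0\le\beta\le\alpha$. By the Leibniz rule they also hold with the subscript $\Omega$. Since $\mathcal D_\Omega u=(\Omega-i)v$, they show that the norm in Theorem 1.2 is comparable to $\|v\|_{H^{1+\sigma}_\Omega}$ when either is small.

The norm $|f|_*(r)=\|f(r,\cdot)\|_{H^1(\mathbb S^1)}$ satisfies $|f|\lesssim|f|_*$ and $|fh|_*\lesssim|f|_*|h|_*$.

Constants may depend on $Q$, $\delta$ and $\tilde{\mathcal N}$, and on $(p,q)$ when such a pair is present. They never depend on the time interval $I\ni0$.

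### 2.2. Function spaces

For $0\le R\le1$ define
$$w=\langle r\rangle^{-2}\big(1+r^{(\sigma-1)/2}\big),\qquad\omega_R=w+\langle r\rangle^{-2}R^{1/4}(R+r)^{-3/4}.$$
These weights are decreasing. Uniformly in $R$, the weight $\omega_R^2$ is $A_2$ near the origin, it is comparable to $\langle r\rangle^{-4}$ elsewhere, and
$$\int_0^\infty\omega_R^2\langle r\rangle^{5/2}dr\lesssim1,\qquad\|\omega_Rf\|_{L^2}\lesssim\|f\|_{H^{1/2}}.\tag{2.2}$$
The second bound is Hardy's inequality. Put
$$\|f\|_{X^0}=\|wf\|_{L^2},\qquad\|f\|_Z=\sup_R\|\omega_Rf\|_{L^2(I\times\mathbb H^2)}.$$

Let $\mathcal E$ be one of $L^q$ $(2\le q<\infty)$, $L^2(\omega_R^2)$, $L^p_tL^q_x$ or $Z$. If $H+\Delta$ is a first order operator with $C_b^\infty$ coefficients, the heat kernel of $H$ obeys the standard bounds
$$|\nabla_x^k\nabla_y^le^{-sH}(x,y)|\lesssim s^{-1-(k+l)/2}e^{-d(x,y)^2/Cs},\qquad0<s\le1.\tag{2.3}$$
The kernels $s^{-1}e^{-d^2/Cs}$ are uniformly bounded on each $\mathcal E$.

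Let $W^1\mathcal E$ have norm $\|f\|_{\mathcal E}+\|\nabla f\|_{\mathcal E}$. For $0<\alpha<1$ define the real interpolation space
$$B^\alpha\mathcal E=(\mathcal E,W^1\mathcal E)_{\alpha,2}.$$
Call $f$ a *$j$-block of size $c$* if $\|f\|_{\mathcal E}+2^{-j}\|\nabla f\|_{\mathcal E}\le c$. Then $B^\alpha\mathcal E$ consists of the sums of $j$-blocks, $j\ge0$, of sizes $2^{-j\alpha}c_j$ with $(c_j)\in\ell^2$.

By (2.3) one may take the blocks $P_jf$, where $P_0=e^\Delta$ and $P_j=e^{4^{-j}\Delta}-e^{4^{1-j}\Delta}$, and
$$\|f\|^2_{B^\alpha\mathcal E}\simeq\sum_j4^{j\alpha}\|P_jf\|^2_{\mathcal E}.$$
In particular $B^\alpha(\mathcal E_\Omega)=(B^\alpha\mathcal E)_\Omega$.

We write $X^1=W^1X^0$ and $X^\alpha=B^\alpha X^0$, and take duals with respect to the $L^2$ pairing. Thus
$$B^\alpha L^2=H^\alpha,\qquad B^\alpha Z\subset L^2_tX^\alpha,\qquad \big((X^1)^*,(X^0)^*\big)_{\alpha,2}=(X^{1-\alpha})^*.$$

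**From now on $(Y,\gamma)$ stands for either $(Z,\frac12+\sigma)$ or $(L^p_tL^q_x,\sigma)$ with $(p,q)$ admissible.** For a function $n$ of $s>0$, put
$$[n]_\gamma=\|s^{(1-\gamma)/2}n\|_{(L^2\cap L^\infty)(ds/s)}.$$
If $K$ is the $K$-functional of $(Y_\Omega,W^1Y_\Omega)$, then $\|f\|_{B^\gamma Y_\Omega}\simeq[s^{-1/2}K(\sqrt s,f)]_\gamma$.

### 2.3. Product estimates

**Lemma 2.1.** *We have*
$$\sup_r|f|_*\lesssim\|f\|_{X^{1/2+\sigma}_\Omega},\tag{2.4}$$
$$\|fh\|_{H^\sigma_\Omega}\lesssim\|f\|_{H^\sigma_\Omega}\|h\|_{X^{1/2+\sigma}_\Omega},\tag{2.5}$$
$$\|fh\|_{(X^{1/2-\sigma})^*_\Omega}\lesssim\|f\|_{H^\sigma_\Omega}\|h\|_{H^\sigma_\Omega}.\tag{2.6}$$

*Proof.* For $\ell=2^{-j}$ we have $|f|_*(r)\le\int_r^{r+\ell}(\ell^{-1}|f|_*+|\partial_rf|_*)\,dr'$. We apply Cauchy–Schwarz, using
$$\int_r^{r+\ell}\frac{dr'}{w^2\sinh r'}\lesssim\ell^{1-\sigma},\qquad\int_r^{r+\ell}\frac{dr'}{\sinh r'}\lesssim\ell^{1-\sigma}w^2e^{-r/2}.$$
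With $\nu=\frac{1+\sigma}2$, a $j$-block of size one therefore satisfies
$$|f|_*\lesssim2^{j\nu}\ \ \text{if }\mathcal E=X^0_\Omega,\qquad|f|_*\lesssim2^{j\nu}we^{-r/4}\ \ \text{if }\mathcal E=L^2_\Omega.\tag{2.7}$$
The same holds without $\Omega$ if $|f|_*$ is replaced by $\|f\|_{L^2_\theta}$. Since $\nu<\frac12+\sigma$, (2.4) follows.

By (2.7), the product of unit $j$- and $k$-blocks in $L^2_\Omega$ and $X^0_\Omega$ is a $\max(j,k)$-block in $L^2_\Omega$ of size $O(2^{\nu\min(j,k)})$. Let $f$ and $h$ have blocks of sizes $2^{-j\sigma}c_j$ and $2^{-k(1/2+\sigma)}d_k$, with $c$ and $d$ unit vectors in $\ell^2$. The terms with $\max(j,k)=n$ then form an $n$-block of size $O(2^{-n\sigma}(c_n+d_n))$. This proves (2.5).

For (2.6), pair $fh$ and $\Omega(fh)$ with $g\in X^{1/2-\sigma}$. Both pairings are bounded by $\int|f|_*|h|_*\|g\|_{L^2_\theta}\sinh r\,dr$. Decompose the three functions into blocks. Apply (2.7) to the block of lowest index and Cauchy–Schwarz to the other two. This gives the sum
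$$\sum_{j,k,l}2^{\nu\min(j,k,l)}\,2^{-\sigma j-\sigma k-(1/2-\sigma)l},$$
which converges because $\nu<\frac12+\sigma$. ∎

**Lemma 2.2.** *Suppose that $b(t,x,s)$ satisfies, for every $t$ and some $c>0$,*
$$\big[\|b\|_{H^{1/2}_\Omega}\big]_{1/2+\sigma}\le1,\qquad\|b\|_{L^\infty_\Omega}\le s^{(\sigma-1)/2}e^{-cs}.\tag{2.8}$$
*Then, for $f=f(t,x)$ and $h=h(t,x)$,*
$$\big[\|bf\|_{Y_\Omega}\big]_\gamma\lesssim\|f\|_{B^\gamma Y_\Omega},\tag{2.9}$$
$$\|hf\|_{B^\gamma Y_\Omega}\lesssim\|h\|_{L^\infty_tH^{1+\sigma}_\Omega}\|f\|_{B^\gamma Y_\Omega}.\tag{2.10}$$

*Proof.* For $Y=Z$, (2.2) and (2.4) give
$$\|bf\|_{Z_\Omega}^2\lesssim\int_I\|b\|^2_{H^{1/2}_\Omega}\|f\|^2_{X^{1/2+\sigma}_\Omega}dt,$$
and (2.9) follows by Fubini.

For $Y=L^p_tL^q_x$, fix a finite $q_1>\max(q,2/\sigma)$ and put $\frac1{q_2}=\frac1q-\frac1{q_1}$. The Gagliardo–Nirenberg inequality, applied to blocks, gives $B^\sigma Y\subset L^p_tL^{q_2}_x$. Interpolating between $H^{1/2}\subset L^4$ and $L^\infty$ gives $\|b\|_{L^{q_1}_\Omega}\lesssim s^{(\sigma-1)/2+1/q_1}e^{-c's}$. Hölder's inequality now gives (2.9).

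For (2.10), let $h$ have norm one and let $s\le1$. Split $h=h_<+h_>$ with $h_<=e^{s\Delta}h$. Split $f=f_<+f_>$ so that $\|f_>\|_{Y_\Omega}+\sqrt s\|f_<\|_{W^1Y_\Omega}\le2K(\sqrt s,f)$. Write
$$hf=h_<f_<+(h_>f+h_<f_>),\qquad\nabla(h_<f_<)=h_<\nabla f_<+f\nabla h_<-f_>\nabla h_<.$$
Since $h_<$ and $\sqrt s\,\nabla h_<$ are bounded in $L^\infty_\Omega$,
$$s^{-1/2}K(\sqrt s,hf)\lesssim s^{-1/2}K(\sqrt s,f)+\|s^{-1/2}h_>f\|_{Y_\Omega}+\|f\nabla h_<\|_{Y_\Omega}.$$
By the spectral theorem and Sobolev embedding, $s^{-1/2}h_>$ and $\nabla h_<$ satisfy (2.8) for $s\le1$, up to a constant. So (2.9) applies. For $s\ge1$ we use $K(\sqrt s,hf)\lesssim\|f\|_{Y_\Omega}$. ∎

### 2.4. Local well-posedness

Fix $c_0>0$ so that the disc $|u|\le\lambda+c_0$ lies in $\tilde{\mathcal N}$. The next lemma is the usual energy method [DW, Mc].

**Lemma 2.3.** *If $v_0\in H^\infty$ and $\|v_0\|_{L^\infty}<c_0$, then (2.1) has a unique local solution $v\in C_tH^\infty$. While $\|v\|_{L^\infty}<c_0$, the following hold.*

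*(a) For $k\ge3$, the norm $\|v\|_{L^\infty_tH^k}$ is bounded in terms of $|I|$, $\|v_0\|_{H^k}$ and $\|\nabla v\|_{L^2_tL^\infty_x}$. So the solution continues as long as the last norm is finite and $\|v\|_{L^\infty}\le c_0/2$.*

*(b) On bounded intervals, solutions bounded in $C_tH^4$ are Lipschitz in $L^2$ with respect to their data.*

*(c) If $\Omega v_0\in H^\infty$, then $\Omega v\in C_tH^\infty$.*

*Proof.* Let $\Psi=du$. Commuting covariant derivatives shows that $(D_t-iD^jD_j)D^k\Psi$ is a sum of constant multiples of contractions of $D^l\Psi$, $l\le k$, and of $D^{l_1}\Psi\otimes D^{l_2}\Psi\otimes D^{l_3}\Psi$, $l_1+l_2+l_3\le k$. The covariant inequality $\|D^l\Psi\|_{L^{2k/l}}\lesssim\|\Psi\|_{L^\infty}^{1-l/k}\|D^k\Psi\|_{L^2}^{l/k}$ gives
$$\frac d{dt}\sum_{l\le k}\|D^l\Psi\|_{L^2}^2\lesssim(1+\|\Psi\|_{L^\infty}^2)\sum_{l\le k}\|D^l\Psi\|_{L^2}^2 .$$
This proves (a). The estimate holds uniformly for the parabolic equations $\partial_tu=(i+\varepsilon)\tau(u)$, and letting $\varepsilon\to0$ gives existence.

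The difference $h$ of two solutions satisfies $D_th=iD^jD_jh+O(|h|+|\nabla h|^2)$, where $D$ is taken along one of them. Since $\|\nabla h\|_{L^4}^2\lesssim\|h\|_{L^2}\|\nabla^2h\|_{L^\infty}$, we get $\frac d{dt}\|\rho(u)h\|_{L^2}^2\lesssim\|h\|_{L^2}^2$. This proves (b) and uniqueness.

Applying (b) to $u$ and $e^{-i\vartheta}u(t,e^{i\vartheta}z)$ gives $\mathcal D_\Omega u\in L^\infty_tL^2$. Now $\rho(u)\mathcal D_\Omega u$ solves the linearized equation. This is a Schrödinger equation with a real magnetic potential and $C_b^\infty$ coefficients, so it is well-posed in every $H^k$. This proves (c). ∎

## 3. The linearized operator and its parabolic and dispersive theories

### 3.1. The operators $L$ and $H$

Put $\rho_Q=\rho(Q)$, $L=\rho_Q\bar\partial\rho_Q^{-1}$ and $H=L^*L$. Then
$$\tilde H:=\rho_Q^{-1}H\rho_Q=-\big(\partial+\bar z+\Gamma(Q)\partial Q\big)\bar\partial .$$
By (2.1), $H$ is $\mathcal H_Q$ in the Coulomb frame. Explicitly, $L=\bar\partial+iA^Q(\bar\partial)$ and
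$$H=-(\nabla+iA^Q)^2+\frac{\beta'(r)}{\sinh r},\qquad A^Q=\beta\,d\theta,\qquad\beta=\frac{-2\kappa\lambda^2|z|^2}{1+\kappa\lambda^2|z|^2}.$$
Thus $H_1=H+\Delta$ is a symmetric first order operator with coefficients $O(e^{-r})$. From Definition 1.1 we use only
$$H\ge\tfrac14,\qquad\|\langle r\rangle^{-1}f\|_{L^2}\lesssim\|\langle r\rangle(H-\tfrac14)f\|_{L^2}\quad(f\in C_0^\infty).\tag{3.1}$$
By ellipticity, $\|H^{\alpha/2}f\|_{L^2}\simeq\|f\|_{H^\alpha}$.

The operator $\Pi=LH^{-1}L^*$ is the orthogonal projection onto the range of $L$. Since $L^*(1-\Pi)=0$ and $L^*$ is elliptic, $1-\Pi$ maps $L^2$ into every $H^k$.

The results of this section also apply to $-\Delta$, which is the case $\lambda=0$.

### 3.2. Parabolic and elliptic theory

**Lemma 3.1.** *For each space $\mathcal E$ there is $c>0$ such that*
$$\|\nabla^ke^{-sH}\nabla^l\|_{\mathcal E\to\mathcal E}\lesssim s^{-(k+l)/2}e^{-cs}\qquad(s>0).\tag{3.2}$$
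*If $k+l\le2$, then $\nabla^kH^{-1}\nabla^l$ is bounded on $L^2(\omega_R^2)$. All these bounds are uniform in $R$.*

*Proof.* By (2.3), for (3.2) it suffices to prove that $e^{-sH}$ decays exponentially on $L^2(\langle r\rangle^{-4})$ and on $L^q$. For small $\varepsilon$, the real part of $\langle\varepsilon r\rangle^{-2}H\langle\varepsilon r\rangle^2$ is at least $\frac15$, which gives the first claim. For the second, write
$$e^{-sH}=e^{s\Delta}-\int_0^se^{-(s-s')H}H_1e^{s'\Delta}ds'.$$
Here $\|e^{s\Delta}\|_{L^q\to L^q}\le e^{-s/2q}$, the operator $H_1$ maps $W^{1,q}$ into $L^2$, and $\|e^{-sH}\|_{L^2\to L^q}\lesssim(1+s^{-1/2})e^{-s/4}$. The decay follows.

Finally, write $H^{-1}=\int_0^\infty e^{-sH}ds$. Estimate (3.2) covers everything except the range $s\le1$ when $k+l=2$. That part is bounded on $L^2$, and by (2.3) it has a Calderón–Zygmund kernel with Gaussian tails. So [CF] applies. ∎

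### 3.3. The resolvent estimate

**Proposition 3.2.** *Uniformly in $\omega=\omega_R$ and $\zeta\notin\mathbb R$,*
$$\|\omega\nabla(H-\zeta)^{-1}\omega\|_{L^2\to L^2}+\langle\zeta\rangle^{1/2}\|\omega(H-\zeta)^{-1}\omega\|_{L^2\to L^2}\lesssim1.$$

*Proof.* On functions $(\sinh r)^{-1/2}y(r)e^{im\theta}$, the operator $H-\frac14$ acts as $-\partial_r^2+\mathcal V$, where
$$\mathcal V=\frac{(m+\beta)^2-\frac14}{\sinh^2r}+\frac{\beta'}{\sinh r}.$$
Put $\mu=\zeta-\frac14=\mu_1+i\mu_2$. Let $y$ be the regular decaying solution of $-y''+(\mathcal V-\mu)y=G$, with $G\in C_0^\infty(0,\infty)$. By orthogonality of the modes, it suffices to prove
$$\int\omega^2\Big(\Big|y'-\frac y{2r}\Big|^2+\Big(1+|\mu|+\frac{m^2}{\sinh^2r}\Big)|y|^2\Big)dr\lesssim\int\omega^{-2}|G|^2dr.\tag{3.3}$$

**Step 1: Large $m$.** As $|m|\to\infty$, uniformly in $r$,
$$\mathcal V=\frac{m^2}{\sinh^2r}(1+o(1)),\qquad-\mathcal V'=\frac{2m^2\cosh r}{\sinh^3r}(1+o(1)).$$
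Hence $-r\mathcal V'\ge\frac32\mathcal V>0$ for $|m|\ge m_0$.

Let $\Theta=\int_0^r(\omega^2+\langle r'\rangle^{-3/2})\,dr'$. It is bounded and concave, so $\Theta\ge r\Theta'$ and $-(\Theta\mathcal V)'\ge\frac12\Theta'\mathcal V$. Integrating the derivative of $\Theta\big(|y'|^2+(\mu_1-\mathcal V)|y|^2\big)$ gives
$$\int\Theta'\big(|y'|^2+\mu_1|y|^2\big)-(\Theta\mathcal V)'|y|^2=2\operatorname{Re}\int\Theta\bar y'(G+i\mu_2y).$$

Let $M=\int|Gy|$. Pairing the equation with $y$ gives $|\mu_2|\|y\|_2^2\le M$ and $\|y'\|_2^2\le\mu_1\|y\|_2^2+M$. Therefore $|\mu_2|\|y\|_2\|y'\|_2\lesssim|\mu|^{1/2}M$.

If $\mu_1\ge|\mu_2|$, then $\mu_1\simeq|\mu|$. Otherwise $\|y'\|_2^2+|\mu|\|y\|_2^2\lesssim M$, so $|\mu|\|y\|_\infty^2\lesssim|\mu|^{1/2}M$. In both cases
$$\int\Theta'\big(|y'|^2+(|\mu|+\mathcal V)|y|^2\big)\lesssim\int|G|\big(|y'|+|\mu|^{1/2}|y|\big).$$
By Cauchy–Schwarz, the left side is $\lesssim\int\omega^{-2}|G|^2$. Also $|y(r)|^2\lesssim\langle r\rangle^{5/2}\int\Theta'|y'|^2$. Together with (2.2), this gives (3.3).

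**Step 2: Fixed $m$, large $\mu$.** Write $\mu=\xi^2$ with $\operatorname{Im}\xi>0$. Let $r_<$ and $r_>$ be the smaller and the larger of $r,r'$. By (2.2) and the Hilbert–Schmidt bound, (3.3) follows once the Green's function satisfies
$$\Big(\langle\xi\rangle+\frac{|m|}r\Big)|\mathcal G(r,r')|+\Big|\Big(\partial_r-\frac1{2r}\Big)\mathcal G(r,r')\Big|\lesssim_m\langle r_<\rangle.\tag{3.4}$$

For the potential $(m^2-\frac14)r^{-2}$, the Green's function is $\frac{i\pi}2\sqrt{rr'}J_{|m|}(\xi r_<)H^{(1)}_{|m|}(\xi r_>)$. By the classical Bessel asymptotics, it satisfies (3.4) with $|\xi|$ in place of $\langle\xi\rangle$ and with $1$ on the right. The difference $\mathcal V-(m^2-\frac14)r^{-2}$ is integrable. So for large $|\xi|$ the Neumann series converges in $L^\infty$ and gives (3.4).

**Step 3: Fixed $m$, bounded $\mu$.** Now $\mathcal G=y_0(r_<)y_+(r_>)/\mathcal W(\xi)$. Here $y_0=r^{|m|+1/2}(1+O(r^2))$ is the regular solution, $y_+\sim e^{i\xi r}$ is the Jost solution, and $\mathcal W$ is their Wronskian. All three are continuous in $\operatorname{Im}\xi\ge0$, because $\mathcal V=O(e^{-2r})$ at infinity.

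For $r\ge1$,
$$|y_0|+|y_0'|\lesssim re^{r\operatorname{Im}\xi},\qquad|y_+|+|y_+'|\lesssim e^{-r\operatorname{Im}\xi}.$$
As $r\to0$, $y_+$ is $O(r^{1/2-|m|})$, or $O(r^{1/2}|\log r|)$ if $m=0$, and the expansions may be differentiated. Hence (3.4) holds provided $\mathcal W$ has no zero.

For $\operatorname{Im}\xi>0$, a zero would give an eigenvalue of $H$ outside $[\frac14,\infty)$. For real $\xi\ne0$ there is no zero, because $y_0$ is real and $y_+,\bar y_+$ are independent.

If $\mathcal W(0)=0$, there is a regular solution with $y=1+O(e^{-2r})$ and $y'=O(e^{-2r})$. Cut it off smoothly at $r\simeq n$ and insert it in (3.1). The right side is $O(n^{-1/2})$ and the left side stays bounded below, a contradiction.

When $\lambda=0$ we do not need (3.1). In that case the regular solution corresponds to $\int_0^{2\pi}(\cosh r-\sinh r\cos\theta)^{-1/2}e^{im\theta}d\theta\simeq re^{-r/2}$, so $y_0\simeq r$ and $\mathcal W(0)\neq0$. ∎

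### 3.4. The main linear estimate

**Proposition 3.3.** *If $i\partial_t\phi-LL^*\phi=F$ on $I$, then*
$$\|\Pi\phi\|_{B^\gamma Y}\lesssim\|\phi(0)\|_{H^\sigma}+\|F\|_{L^2_t(X^{1/2-\sigma})^*}.$$

*Proof.* The function $f=H^{-1}L^*\phi$ solves $i\partial_tf-Hf=H^{-1}L^*F$, and $\Pi\phi=Lf$. With $\mathcal IG=-i\int_0^te^{-i(t-t')H}G\,dt'$, we therefore have
$$\Pi\phi=Le^{-itH}f(0)+\mathcal TF,\qquad\mathcal T=L\mathcal IH^{-1}L^*=LH^{-1}\mathcal IL^*.$$
Also $\|f(0)\|_{H^{1+\sigma}}\lesssim\|\phi(0)\|_{H^\sigma}$.

**Step 1: Free waves.** Let $f_j$ have $H$-spectrum in $[4^{j-1},4^j]$. Proposition 3.2 and [Ka] give $\|e^{-itH}f_j\|_Z\lesssim2^{-j/2}\|f_j\|_{L^2}$. Writing $f_j=e^{-4^{-j}H}(e^{4^{-j}H}f_j)$ and using (3.2), we see that each derivative costs a factor $2^j$. So $e^{-itH}f_j$ and $Le^{-itH}f_j$ are $j$-blocks, and for $0<\alpha<1$
$$\|e^{-itH}f\|_{B^\alpha Z}\lesssim\|f\|_{H^{\alpha-1/2}},\qquad\|Le^{-itH}f\|_{B^\alpha Z}\lesssim\|f\|_{H^{\alpha+1/2}}.\tag{3.5}$$

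The operator $H_1$ maps $X^1\to(X^0)^*$ and $X^0\to(X^1)^*$, hence $X^{1/2}\to(X^{1/2})^*$. Write
$$e^{-itH}f=e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}H_1e^{-it'H}f\,dt'.$$
Apply the first bound in (3.5) with $\alpha=\frac12$ to $H$, and its dual to $-\Delta$. With [AP] and [CK], this gives $\|e^{-itH}f\|_{L^p_tL^q_x}\lesssim\|f\|_{L^2}$. For $(p,q)=(\infty,2)$ this is just unitarity. The same block argument now gives
$$\|Le^{-itH}f\|_{B^\alpha(L^p_tL^q_x)}\lesssim\|f\|_{H^{1+\alpha}}.\tag{3.6}$$
Estimates (3.5) and (3.6) handle the term $Le^{-itH}f(0)$.

**Step 2: The Duhamel term in $Z$.** By Plancherel's theorem in $t$, Proposition 3.2 and its adjoint give
$$\mathcal I:L^2_t(X^0)^*\to W^1Z,\qquad\mathcal I:L^2_t(X^1)^*\to Z.$$
By Lemma 3.1, $LH^{-1}$ maps $Z\to W^1Z$ and $X^0\to X^1$. By duality, $H^{-1}L^*$ maps $(X^1)^*\to(X^0)^*$. The two formulas for $\mathcal T$ thus give
$$\mathcal T:L^2_t(X^1)^*\to Z,\qquad\mathcal T:L^2_t(X^0)^*\to W^1Z.$$
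Interpolation with parameter $\frac12+\sigma$ proves the case $Y=Z$.

**Step 3: The Duhamel term in $L^p_tL^q_x$.** For $0<\alpha<\frac12$, the dual of the second bound in (3.5) is
$$\Big\|\int e^{itH}H^{-1}L^*F\,dt\Big\|_{H^{1+\alpha}}\lesssim\|F\|_{L^2_t(X^{1/2-\alpha})^*}.$$
Combined with (3.6) and [CK], it gives
$$\sup_j2^{j\alpha}\|P_j\mathcal TF\|_{L^p_tL^q_x}\lesssim\|F\|_{L^2_t(X^{1/2-\alpha})^*}.$$
Real interpolation between two values of $\alpha$, one on each side of $\sigma$, replaces the supremum by the $\ell^2$ norm at $\alpha=\sigma$. ∎

## 4. The Schrödinger maps evolution in the Coulomb gauge

Let $v\in C(I;H^\infty_\Omega)$ solve (2.1) on a compact interval. We make the bootstrap assumption
$$\|v\|_{L^\infty_tH^{1+\sigma}_\Omega}\le\epsilon_1,\tag{4.1}$$
where $\epsilon_1$ is a small constant.

### 4.1. Equations of motion

Let $A^u=\operatorname{Im}(\Gamma(u)\,du)$, a one-form on $I\times\mathbb H^2$. For $u=Q$ it is the form $A^Q$ above. Define
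$$\chi=\Delta^{-1}\operatorname{div}(A^u-A^Q),\qquad g=\rho(u)e^{i\chi},\qquad A=A^u-d\chi,\qquad\phi=g\,\bar\partial v.$$
Then $gDg^{-1}=d+iA$. The spatial part of $A$ is $A^Q+a$ with $\operatorname{div}a=0$. By (4.1) and the product estimates,
$$\|a\|_{H^\sigma_\Omega}+\|g^{\pm1}-\rho_Q^{\pm1}\|_{H^{1+\sigma}_\Omega}\lesssim\epsilon_1.\tag{4.2}$$
Since $L(\rho_Qv)=\rho_Q\bar\partial v$, we have
$$\rho_Qv=H^{-1}L^*(\rho_Q\bar\partial v),\qquad\|v\|_{H^{1+\sigma}_\Omega}\simeq\|\bar\partial v\|_{H^\sigma_\Omega}\simeq\|\phi\|_{H^\sigma_\Omega}.\tag{4.3}$$

The connection $D$ is torsion free, so $D_t\bar\partial u=D_{\bar\partial}\partial_tu$. By (2.1), this equals $iD_{\bar\partial}(D_\partial+\bar z)\bar\partial u$. Multiplying by $g$ gives
$$(i\partial_t-A_t)\phi=L_AL_A^*\phi,\qquad L_A=L+ia_+,\qquad a_+=a(\bar\partial).$$
We expand the product, using $(\partial+\bar z)a_+=\operatorname{div}a+i\operatorname{curl}a$. The result is $i\partial_t\phi-LL^*\phi=F$, where
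$$F=-2i\,a\cdot\nabla\phi+2\big(A^Q\cdot a+\operatorname{Im}(\bar za_+)\big)\phi+\big(|a|^2-\operatorname{curl}a+A_t\big)\phi.\tag{4.4}$$

The curvature $dA$ is $-\kappa$ times the pull-back of the area form. Its spatial part gives
$$\operatorname{curl}a=-\tfrac\kappa4\big(|\rho(u)\partial u|^2-|\rho_Q\partial Q|^2-|\phi|^2\big).$$
Hence
$$\operatorname{curl}a\text{ is a finite sum of products }fh\text{ with }\|f\|_{H^\sigma_\Omega}\lesssim\epsilon_1,\ \|h\|_{H^\sigma_\Omega}\lesssim1.\tag{4.5}$$

The mixed part of the curvature gives $\partial_ta_j-\partial_jA_t=\kappa\langle\tau(u),\partial_ju\rangle=\kappa\nabla^kT_{jk}$. Here $T_{jk}=\langle\partial_ju,\partial_ku\rangle-\frac12|du|^2\delta_{jk}$ is the stress-energy tensor. Taking the divergence, we get
$$A_t=\kappa(-\Delta)^{-1}\nabla^j\nabla^kT_{jk}.$$
Up to constants, the components of $T$ are the real and imaginary parts of $\rho(u)^2\partial u\,\overline{\bar\partial u}=(\rho(u)^2\bar g^{-1}\partial u)\,\bar\phi$. So (2.5) gives
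$$\|A_t\|_{H^\sigma_\Omega}\lesssim\|T\|_{H^\sigma_\Omega}\lesssim\|\phi\|_{X^{1/2+\sigma}_\Omega}.\tag{4.6}$$

### 4.2. The nonlinear estimate

**Lemma 4.1.** *Under (4.1), $|a|_*\lesssim\epsilon_1w^2$.*

*Proof.* Write $a=*d\Phi+a_0$ with $\Phi=\Delta^{-1}\operatorname{curl}a$. The form $a_0$ is closed and coclosed, so $\|a_0\|_{H^1_\Omega}\lesssim\|a\|_{L^2_\Omega}\lesssim\epsilon_1$. By (2.7), $|a_0|_*\lesssim\epsilon_1we^{-r/4}\lesssim\epsilon_1w^2$.

In the variable $x=\log|z|<0$ we have $\partial_x=\sinh r\,\partial_r$. The Fourier modes of $\Phi$ solve
$$(\partial_x^2-m^2)\Phi_m=\sinh^2r\,(\operatorname{curl}a)_m,\qquad\Phi_m|_{x=0}=0.$$
For $m\ne0$ the Green's function is $-\frac1{2|m|}(e^{-|m||x-x'|}-e^{-|m||x+x'|})$. For $m=0$, $\partial_x\Phi_0$ is the integral of the right side over $(-\infty,x)$. In every case the kernels of $\partial_x\Phi_m$ and $m\Phi_m$ are $\lesssim\min(1,e^{x-x'})\le|z|^{2\sigma}|z'|^{-2\sigma}$.

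We now apply Minkowski's inequality, (4.5), and Hardy's inequality $\||z|^{-\sigma}f\|_{L^2}\lesssim\|f\|_{H^\sigma}$:
$$\sinh r\,|\nabla\Phi|_*\lesssim|z|^{2\sigma}\int_0^\infty|z'|^{-2\sigma}|\operatorname{curl}a|_*\sinh r'\,dr'\lesssim\epsilon_1|z|^{2\sigma}.$$
Finally, $|z|^{2\sigma}/\sinh r\lesssim w^2$. ∎

**Proposition 4.2.** *Under (4.1), at each fixed time,*
$$\|F\|_{(X^{1/2-\sigma})^*_\Omega}\lesssim\epsilon_1\|\phi\|_{X^{1/2+\sigma}_\Omega}.$$

*Proof.* By Lemma 4.1, multiplication by $a$ maps $X^0_\Omega$ into $(X^0)^*_\Omega$ with norm $O(\epsilon_1)$. This handles the second term of (4.4). Since $a\cdot\nabla\phi=\operatorname{div}(a\phi)$, it also gives
$$\|a\cdot\nabla\phi\|_{(X^0)^*_\Omega}\lesssim\epsilon_1\|\phi\|_{X^1_\Omega},\qquad\|a\cdot\nabla\phi\|_{(X^1)^*_\Omega}\lesssim\epsilon_1\|\phi\|_{X^0_\Omega}.$$
Interpolation gives the bound for the first term.

By (4.2) and (4.5), $(|a|^2-\operatorname{curl}a)\phi$ is a sum of terms $f\cdot(h\phi)$ with $f,h$ as in (4.5). Apply (2.6) and then (2.5).

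For $A_t\phi$, use (2.6), (4.6) and $\|\phi\|_{H^\sigma_\Omega}\lesssim\epsilon_1$. ∎

### 4.3. The bootstrap argument

**Proposition 4.3.** *If (4.1) holds with $\epsilon_1$ small enough, then for every $(Y,\gamma)$*
$$\|v\|_{L^\infty_tH^{1+\sigma}_\Omega}+\|v\|_{L^2_tW^{1,\infty}_x}+\|\bar\partial v\|_{B^\gamma Y_\Omega}\lesssim\|v(0)\|_{H^{1+\sigma}_\Omega}.$$
*The threshold for $\epsilon_1$ does not depend on $Y$.*

*Proof.* Let $M=\|\phi\|_{B^{1/2+\sigma}Z_\Omega}+\|\phi\|_{L^\infty_tH^\sigma_\Omega}$, which is finite. Propositions 3.3 and 4.2 give
$$\|\Pi\phi\|_{B^\gamma Y_\Omega}\lesssim\|\phi(0)\|_{H^\sigma_\Omega}+\epsilon_1M.$$
The function $(\rho_Q/g)\phi=L(\rho_Qv)$ lies in the range of $L$. Therefore
$$(1-\Pi)\phi=(1-\Pi)\big((1-\rho_Q/g)\phi\big).$$
By (4.2) and (2.4), $(1-\rho_Q/g)\phi$ has norm $O(\epsilon_1M)$ in $(L^2_t\cap L^\infty_t)L^2_\Omega$. So $(1-\Pi)\phi$ has norm $O(\epsilon_1M)$ in $(L^2_t\cap L^\infty_t)H^2_\Omega\subset W^1Y_\Omega$. Altogether,
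$$\|\phi\|_{B^\gamma Y_\Omega}\lesssim\|\phi(0)\|_{H^\sigma_\Omega}+\epsilon_1M.$$

Taking $Y=Z$ and $Y=L^\infty_tL^2_x$, we absorb the last term and get $M\lesssim\|\phi(0)\|_{H^\sigma_\Omega}$. The same bound then holds for every $\|\phi\|_{B^\gamma Y_\Omega}$. By (4.2) and (2.10), it passes to $\bar\partial v=g^{-1}\phi$.

Formula (4.3) now gives the bound in $L^\infty_tH^{1+\sigma}_\Omega$. By (4.3) and Lemma 3.1, the map $\bar\partial v\mapsto(v,\nabla v)$ is bounded on $X^0$ and on $X^1$, hence on $X^{1/2+\sigma}$. With (2.4), this gives the bound in $L^2_tW^{1,\infty}_x$. ∎

*Proof of Theorem 1.2, except (iii).* Suppose first that $\Omega v_0\in H^\infty$, and take $\epsilon_0\ll\epsilon_1$. Proposition 4.3 improves (4.1). By continuity, its conclusion holds on the whole interval of existence. By Lemma 2.3 the solution is global, and (i) holds.

In general, replace $v_0$ by its partial Fourier sums in $\theta$. These lie in $H^\infty_\Omega$, are $O(\epsilon)$ in $H^{1+\sigma}_\Omega$, and converge to $v_0$ in $H^\infty$. By Lemma 2.3(a) and (b), the corresponding solutions converge in $C_tH^\infty$ on bounded intervals. The bounds pass to the limit by lower semicontinuity.

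By (2.1), $\partial_tv$ is bounded in $H^{-1}+L^1\subset H^{-2}$. Interpolating with (i) shows that $v$ is uniformly continuous in $t$ with values in $H^{1+\sigma/2}\subset L^\infty$. Since $\|v(t)\|_{L^\infty}$ is square integrable, it tends to zero. This is (ii). ∎

## 5. The harmonic map heat flow and the caloric gauge

It remains to transfer the bound $\|\bar\partial v\|_{B^\gamma Y_\Omega}\lesssim\epsilon$ to $\psi_s$. No further Schrödinger equation is involved. With $U=Q+V$, the heat flow is
$$\partial_sV+\tilde HV=N:=b\,\bar\partial V,\qquad b=\Gamma(U)\partial U-\Gamma(Q)\partial Q,\qquad V|_{s=0}=v.\tag{5.1}$$

### 5.1. Bounds at fixed time

**Lemma 5.1.** *If $\|v\|_{H^{1+\sigma}_\Omega}$ is small, then (5.1) has a global solution, and*
$$\|V\|_{L^\infty_\Omega}\lesssim e^{-s/8},\qquad\|\nabla^kV\|_{L^\infty_\Omega}\lesssim s^{(\sigma-k)/2}e^{-s/8}\ \ (k\ge1),\qquad\big[\|V\|_{H^{3/2}_\Omega}\big]_{1/2+\sigma}\lesssim1.$$
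*In particular, $b$ satisfies (2.8) up to a constant. If $v\in H^\infty_\Omega$, then $V$ is bounded in every $H^k_\Omega$.*

*Proof.* The spectral theorem gives $\|e^{-s\tilde H}\|_{H^\alpha\to H^{\alpha+k}}\lesssim s^{-k/2}e^{-s/5}$. Let $k_0=1-\frac\sigma2$. While $V$ is small in $H^{1+\sigma}_\Omega$, the product estimates give
$$\|N\|_{H^\alpha_\Omega}\lesssim\|V\|_{H^{1+\alpha}_\Omega}\|V\|_{H^{1+\sigma+k_0}_\Omega}\qquad(\alpha\ge\sigma),\tag{5.2}$$
and the corresponding bound for differences. Use the norm
$$\|V\|=\sup_{s>0,\ 0\le k\le k_0}e^{s/8}s^{k/2}\|V(s)\|_{H^{1+\sigma+k}_\Omega}.$$
By (5.2) with $\alpha=\sigma$, the Duhamel term in (5.1) is $O(s^{\sigma/4-k/2}e^{-s/5}\|V\|^2)$ in $H^{1+\sigma+k}_\Omega$. So the contraction principle applies.

The third bound holds for $e^{-s\tilde H}v$ by the spectral theorem, and for the Duhamel term because of the gain $s^{\sigma/4}$.

Applying (5.2) on $[s/2,s]$ raises the range of $k$ by $k_0$ at a time. Applied on $[0,s]$, it propagates higher regularity. The pointwise bounds then follow from the Gagliardo–Nirenberg inequality. ∎

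### 5.2. Proof of Theorem 1.2(iii)

The contraction argument also works without $\Omega$. So $V$ depends continuously on $v\in H^\infty$, and hence so does $\psi_s$, by the formula in Step 2 below. By the approximation in Section 4.3 and lower semicontinuity, we may therefore assume $v\in C_tH^\infty_\Omega$ and work on a compact interval $I$.

**Step 1: Space-time bounds for $W=\partial_sV$.** Put
$$n(s)=\|W\|_{Y_\Omega}+s^{1/2}\|\nabla W\|_{Y_\Omega}.$$
By Lemma 5.1, $n$ is bounded and decays exponentially, with constants that for now depend on $I$ and $v$.

We have $\bar\partial V=\bar\partial v+\int_0^s\bar\partial W\,ds'$, and $\partial_sN$ is linear in $W,\nabla W$ and their conjugates. The pointwise bounds of Lemma 5.1 therefore give
$$\|N\|_{Y_\Omega}\lesssim\|b\,\bar\partial v\|_{Y_\Omega}+s^{(\sigma-1)/2}\int_0^s\frac{n(s')}{\sqrt{s'}}\,ds',\qquad\|\partial_sN\|_{Y_\Omega}\lesssim s^{\sigma/2-1}e^{-cs}n(s).$$
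Duhamel's formula, used for $V$ on $[0,s/2]$ and for $W$ on $[s/2,s]$, gives
$$W(s)=-e^{-s\tilde H}\tilde Hv-\int_0^{s/2}\tilde He^{-(s-s')\tilde H}N\,ds'+e^{-s\tilde H/2}N(s/2)+\int_{s/2}^se^{-(s-s')\tilde H}\partial_sN\,ds'.$$
Here $\tilde Hv$ is a first order operator applied to $\bar\partial v$. So (3.2) yields
$$n(s)\lesssim e^{-cs}\Big(h(s)+s^{\sigma/2}\int_0^s\frac{n(s')\,ds'}{\sqrt{s'(s-s')}}\Big),\tag{5.3}$$
where
$$h(s)=s^{-1/2}K(\sqrt s,\bar\partial v)+\|b(s/2)\bar\partial v\|_{Y_\Omega}+\frac1s\int_0^s\|b(s')\bar\partial v\|_{Y_\Omega}ds'.$$
By Proposition 4.3, (2.9) and Hardy's inequality, $[h]_\gamma\lesssim\epsilon$.

For $\tilde n=s^{(1-\gamma)/2}n$, (5.3) implies
$$\tilde n(s)\lesssim\epsilon+s^{\sigma/2}e^{-cs}\int_0^1x^{\gamma/2-1}(1-x)^{-1/2}\,\tilde n(sx)\,dx .$$
The kernel is integrable, and the factor in front of it is small near $s=0$ and $s=\infty$. So Gronwall's inequality for weakly singular kernels gives $\tilde n\lesssim\epsilon$. Inserting this into (5.3), we obtain
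$$[e^{cs/2}n]_\gamma\lesssim\epsilon.\tag{5.4}$$

**Step 2: Passage to the caloric frame.** Put
$$G=\rho(U)\exp\Big(-i\int_s^\infty\operatorname{Im}\big(\Gamma(U)W\big)\,ds'\Big).$$
Then $D_sG^{-1}=0$ and $G^{-1}\to\rho_Q^{-1}$ as $s\to\infty$. So $G^{-1}(1,i)$ is the caloric frame, and $\psi_s=GW$.

By (5.1) and Lemma 5.1, $\|\nabla^kW\|_{L^\infty_\Omega}\lesssim s^{(\sigma-2-k)/2}e^{-cs}$ for $k=0,1$. Hence $\|G\|_{L^\infty_\Omega}\lesssim1$ and $\|\nabla G\|_{L^\infty_\Omega}\lesssim1+s^{-1/2}$. It follows that
$$\|\psi_s\|_{Y_\Omega}+\min(1,s^{1/2})\|\nabla\psi_s\|_{Y_\Omega}\lesssim n(s).$$
For $Y=L^p_tL^q_x$ we have $\frac{1-\gamma}2=\frac12-\delta$, so (5.4) gives the Strichartz part of (iii).

For the local smoothing part, note that $\|\cdot\|_{LE_\ell}\lesssim\|\cdot\|_Z$. Also $\|\ell\Delta e^{\ell\Delta}f\|_Z\lesssim\min(\|f\|_Z,\sqrt\ell\,\|\nabla f\|_Z)$ by (2.3). Hence
$$\|f\|_{LE}\lesssim\|f\|_Z+\|f\|_Z^{1/2}\|\nabla f\|_Z^{1/2}.$$
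With $Y=Z$, this gives $\|\psi_s\|_{LE_\Omega}\lesssim(1+s^{-1/4})\,n(s)$. Now $\frac{1-\gamma}2=\frac14-\delta$, so (5.4) completes the proof. ∎
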